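# Stretching Time to Make the Dynamics of the Heart Exactly Affine

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Successive beats of an ECG look alike, but they span a function space of high dimension. Vaidya found in recorded data that a stretching of time makes the Trans-Spectral Coherence (TSC) very high and brings the beats close to an affine space of low dimension. We prove that for a planar oscillator near its cycle, driven at an arbitrary positive rate, both effects can be made exact at once. The TSC of every pair of harmonics equals one, and the beats lie in an affine plane, however many turning points they have. Dimension two is optimal. The previously known exact bound grows with the number of turning points.

For beats depending analytically on n ≥ 2 state variables, the best error with r modes, uniformly in the number of turning points, is exp(−Θ(r^{1/(n−1)})) when the stretching depends continuously on the state. Aligning the peaks gives only exp(−Θ(r^{1/n})). If continuity is dropped, O(log log(1/ε)) modes give error ε.

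# Introduction

The heart can be pictured as an oscillator which the rest of the body hurries along, holds back and pushes off its cycle. Starting from this picture, Vaidya [1] built a new time variable from the phase of a complexified ECG, unfolded on four Riemann sheets. In the new time, the matrix of signal segments had rapidly falling singular values (57.9, 1.55, 1.05, 0.57, …) and the TSC was very high. These were observations on one data set. Our aim is to find out how far a stretching of time can go.

TSC measures whether the harmonics keep their relative phases from window to window. If harmonic κ has phase ϑ_κ in a window, then

$$\mathrm{TSC}(\kappa,\kappa')=\left|\text{average over windows of } e^{i(\kappa'\vartheta_\kappa-\kappa\vartheta_{\kappa'})}\right|^2 .$$

Here each window is one beat, and the harmonics are its Fourier coefficients.

The search for low dimension by stretching time has since been developed in statistics. Kneip and Ramsay [2] fitted warps and principal components together. The closest result to ours is that of Wagner and Kneip [3]: curves with boundedly many extrema can be warped exactly into a finite-dimensional space. The general bound allows one dimension for each extremum and each end value. For q turning points this is q + 2, or q when the ends are fixed at zero. Chakraborty and Panaretos [4] showed that such decompositions need not be unique beyond rank one.

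For the ECG, Lin, Malik and Wu [5] modelled the beats as points of a low-dimensional curved manifold. Colominas and Wu gave algorithms based on iterated warping [6] and on approximating this manifold with three principal components [7]. In model reduction, Taddei [8] studied Kolmogorov widths after a change of variable.

We use the smooth dependence on the state that an oscillator provides, which is not assumed in [3]. The main idea is to leave the peaks unaligned, and to let the position of each peak generate its height. The underlying identity is classical: it is the Legendre representation of a function as an envelope of parabolas. It leads to bounds that do not involve q.

## The Signal and its Beats

A **beat** is a continuous function f on [0,1] with f(0) = f(1) = 0 and turning points

$$0=s_0<s_1<\dots<s_q<s_{q+1}=1 ,$$

where q ≥ 2 is even and the two ends are not counted. It is strictly increasing on [s₀,s₁], and then strictly decreasing and increasing in turn. Its **heights** are c_j = f(s_j), with c₀ = c_{q+1} = 0. Put σ_j = (−1)^{j+1}, which is +1 at a maximum and −1 at a minimum. The **gap** is the least of the positive numbers σ_j(c_j − c_{j−1}), for 1 ≤ j ≤ q+1.

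A **warp** is an increasing homeomorphism of [0,1]. Distances between functions are measured in the supremum norm.

**Lemma 1.**

(a) *If the beats f and Y have the same heights, then Y = f∘h for a unique warp h.*

(b) *Changing the heights of a beat by at most δ, while keeping the gap positive, can be done by changing the beat by at most δ. The new beat depends continuously on the old beat and the new heights.*

(c) *For fixed q, the turning points depend continuously on the beat.*

*Proof.* For (a), take h = f⁻¹∘Y on each monotone branch. For (c), a nearby beat has a turning point near each of the q strict extrema, and so has no others. For (b), compose each branch with the increasing affine map that takes its old end values to the new ones. ∎

Now consider the oscillator

$$\dot x=\omega(t)F(x),\qquad y=H(x),\qquad x\in\mathbb R^{n+1}.$$

The functions F and H are smooth. The external influence ω is any positive locally integrable function, so it may contain brief, strong pulses that reset the phase.

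Suppose that F has a periodic orbit along which H has only nondegenerate critical points. Cut the orbit at a point where H is increasing, and call that level zero. A trajectory starting at a nearby point p of the n-dimensional section {H = 0} traces one beat before returning to this piece of the section. We rescale its duration to one. Between beats, p may be displaced arbitrarily within the section.

The heights c(p) = (c₁(p),…,c_q(p)) do not depend on ω. By the implicit function theorem they are smooth in p, and analytic if F and H are. Only the map c is used below, so the coordinates of p may equally well be slow parameters such as lung volume.

A **rectification** assigns to each p a beat Y_p with heights c(p). It is **continuous** if p ↦ Y_p is continuous, and **aligned** if its turning points do not depend on p.

A rectification is a predetermined rule for stretching time. Given a recorded beat, we read its heights, select by a fixed rule a p with these heights, and apply Lemma 1(a). The output Y_p is independent of ω.

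# Trans-Spectral Coherence & an Exact Affine Plane

A planar oscillator, such as the van der Pol oscillator invoked in [1], has n = 1. If the functions c_j(p) − c_j(0) are linearly independent, every aligned rectification needs affine dimension q. Without alignment, two dimensions are enough.

**Theorem 1.** *Let n = 1, and let the heights be smooth near p = 0, with positive gap. There are 1-periodic C² functions μ, φ₁, φ₂ such that, for all sufficiently small |p|,*

$$Y_p=\mu+p\,\varphi_1+p^2\varphi_2$$

*is a beat with heights c(p). Moreover, every Fourier coefficient Ŷ_p(κ), κ ≥ 1, is nonzero and has a phase independent of p.*

*Hence, for any collection of these beats, all TSCs equal one, and the matrix of rectified beats has at most three nonzero singular values.*

*Proof.* **Step 1: a template.** Choose 0 < s₁ < … < s_q < 1 and θ so that 1, θ, s₁,…,s_q are linearly independent over the rationals. Let μ₀ be a smooth periodic beat with heights c(0), whose only critical points are nondegenerate ones at the s_j. Put

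$$T(s)=\sum_{\kappa\ge1}\kappa^{-4}\cos 2\pi\kappa(s-\theta).$$

This function is C², and it is a polynomial on (θ, θ+1).

Approximate μ₀ − T in C² by a trigonometric polynomial P. Using a fixed trigonometric Hermite basis, remove the small errors in value and slope at s₀ = 0, s₁,…,s_q. If the approximation is close enough, μ = P + T is a beat with heights c(0), and its only critical points are nondegenerate ones at the s_j.

We can also arrange that no harmonic of μ vanishes. Let K ≥ max(deg P, 2q+2). The harmonics above K are those of T, and are nonzero. Put

$$R(s)=\prod_{j=0}^q\sin^2\pi(s-s_j).$$

This has degree q+1, with R̂(0) ≠ 0 and R̂(q+1) ≠ 0. Consider the products RS, where S is a real trigonometric polynomial of degree at most K − q − 1. For each 1 ≤ κ ≤ K, some such product has a nonzero κ-th coefficient: use frequency κ in S if κ ≤ q+1, and frequency κ − q − 1 otherwise. Adding a small generic product to P therefore makes all harmonics of μ nonzero. It preserves the other properties, since R has double zeros at the s_j.

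**Step 2: one turning point.** Fix j and write c = c_j and σ = σ_j. Near s_j there is a smooth coordinate u in which μ = c(0) − σu². With square brackets denoting divided differences, define

$$B(p,u)=c(0)+c[0,u]\,p+c[0,u,u]\,p(p-u)-\sigma(p-u)^2 .$$

This is quadratic in p and equals μ at p = 0. Thus

$$B=\mu+p\,b_{1j}+p^2b_{2j},$$

with b_{1j} and b_{2j} smooth near s_j. The first three terms of B interpolate c at the nodes 0, u, u. Newton's remainder formula gives

$$B(p,u)=c(p)-(p-u)^2\big(\sigma+p\,c[0,u,u,p]\big).$$

So B(p,·) has a critical point at u = p, with value exactly c(p).

**Step 3: joining the turning points.** Take an integer N > K. Let G be the group of the 2N maps

$$s\mapsto s+l/N,\qquad s\mapsto 2\theta-s+l/N$$

of the circle ℝ/ℤ. By rational independence, the 2Nq images of the s_j are distinct and different from 0. Choose smooth cutoffs χ_j, equal to one near s_j, with supports so small that all their images under G are disjoint and avoid 0. Set

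$$\varphi_i=\sum_{j=1}^q\sum_{g\in G}(\chi_jb_{ij})\circ g,\qquad i=1,2 .$$

Then Y_p(0) = 0, and Y_p agrees with the function of Step 2 on a fixed neighbourhood of each s_j.

For small |p|, Y_p is C²-close to μ. It therefore has one nondegenerate critical point near each s_j and no others. That critical point must be u = p, so the heights are c(p).

**Step 4: the phases.** Each φ_i has period 1/N. Hence Ŷ_p(κ) = μ̂(κ) for 1 ≤ κ ≤ K.

Each φ_i is also smooth and even about θ. Hence β_i(κ) = e^{2πiκθ}φ̂_i(κ) is real, and |β_i(κ)| ≤ Cκ⁻⁴. For κ > K,

$$e^{2\pi i\kappa\theta}\,\widehat Y_p(\kappa)=\tfrac12\kappa^{-4}+p\,\beta_1(\kappa)+p^2\beta_2(\kappa).$$

All these numbers are positive once C(|p| + p²) < 1/2. ∎

The plane cannot in general be replaced by a line, even if coherence and continuity are given up.

**Proposition 1.** *Suppose that three beats have distinct global maxima x₁, x₂, x₃ and global minima Ψ(x₁), Ψ(x₂), Ψ(x₃), where Ψ is increasing and strictly convex. Then no warps put them on an affine line.*

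*Proof.* Otherwise, after relabelling, the warped beats satisfy Y₂ = λY₁ + (1−λ)Y₃ with 0 < λ < 1. Taking maxima gives x₂ ≤ λx₁ + (1−λ)x₃. Taking minima then gives

$$\Psi(x_2)\ge\lambda\Psi(x_1)+(1-\lambda)\Psi(x_3)>\Psi(\lambda x_1+(1-\lambda)x_3)\ge\Psi(x_2),$$

a contradiction. ∎

This applies near p = 0 to c(p) = (1+p, −1+p+p²), and to all its small C² perturbations.

## Rectified Signal Segments over a Prescribed Range

Theorem 1 is local. A second construction gives an exact affine structure on a whole interval of states, with an explicit dimension.

**Theorem 2.** *Let the heights be C² on [0,1], with gap at least g > 0 and |c_j″| ≤ M, where M > 0. For any integer d > 3M/g, there is a continuous rectification in an affine space of dimension at most 2d. In particular, a plane suffices if 3M < g.*

*Proof.* Divide [0,1] into d equal intervals. Let S_d be the space of continuous functions that are quadratic on each of them. It has dimension 2d+1 and contains the constants.

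For t not a division point, let π_t(p) be the point nearest to p in the closed interval containing t. For p, u ∈ [0,1], define the block

$$B_j(p,u)=c_j(p)-\int_u^p\big(c_j''(t)+2\sigma_jM\big)\big(\pi_t(p)-t\big)\,dt. \tag{1}$$

It is continuous and has three properties.

First, away from division points, ∂_uB_j has the sign of σ_j(p−u). So σ_jB_j increases strictly up to u = p and decreases strictly afterwards. Also B_j(p,p) = c_j(p).

Second, the integral of |π_t(p) − t| over each of the d intervals is at most 1/(2d²). Thus

$$|B_j(p,u)-c_j(p)|\le\frac{3M}{2d}<\frac g2 .$$

Third, B_j(·,u) belongs to S_d. To see this, let p range over one interval [a,b], and split the integral at a. The part from u to a is affine in p, because π_t(p) is either constant or equal to p. By Taylor's formula, the rest of (1) equals

$$c_j(a)+c_j'(a)(p-a)-\sigma_jM(p-a)^2 .$$

Now divide the time interval into 2q+1 equal parts. Place B_j(p,·) on part number 2j. On the other parts interpolate linearly, with value zero at both ends of the beat. By the second property, each connecting segment is strictly monotone in the required direction. By the first, the resulting beat Y_p has heights c(p).

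For every s, the function p ↦ Y_p(s) lies in S_d. Expanding it in a basis 1, a₁,…,a_{2d} gives

$$Y_p=\gamma_0+\sum_{i=1}^{2d}a_i(p)\gamma_i$$

with continuous modes γ_i. ∎

# State Spaces of Higher Dimension

With two or more state variables, smooth rectifications generically need all q dimensions. Dimension q is attained near any p₀ by μ + Σ(c_j(p) − c_j(p₀))χ_j, where μ is a smooth template and the χ_j are cutoffs at its turning points. The lower bound uses a count of Taylor coefficients, as in Hilbert's remark on his thirteenth problem.

Call a rectification *regular* if it is smooth in p and, near its turning points, jointly smooth with ∂_s²Y ≠ 0. The rectification in Theorem 1 is regular.

**Proposition 2.** *Let n ≥ 2, and choose D with $\binom{n+D}{n}>q^2(D+2)$. Suppose that a neighbourhood of p₀ has a regular rectification of affine dimension less than q. Then the Taylor coefficients of c at p₀, up to order D, lie in a fixed proper algebraic set.*

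*Proof.* On a small neighbourhood write Y_p = γ₀ + Σ_{i<q} a_i(p)γ_i. We may take the γ_i to be linear combinations of beats, and the a_i to be affine combinations of point values of Y_p. Then the a_i are smooth, and the γ_i are smooth near the turning points.

Solve ∂_sY = 0 by implicit differentiation and substitute. The coefficients of c up to order D become rational functions of two sets of numbers: the coefficients of the a_i up to order D, and those of the γ_i up to order D+1 at the q turning points. In all there are

$$(q-1)\binom{n+D}{n}+q^2(D+2)<q\binom{n+D}{n}$$

such numbers. The right side is the number of coefficients of c, so the image lies in a proper algebraic set. ∎

We therefore turn to approximation. Let p range over Q = [0,1]ⁿ, and normalize the gap to be at least 1. Fix M > 0. We consider two classes of height maps, with q arbitrary in both.

- In the **Cᵏ class**, k ≥ 2, all partial derivatives of orders 1 to k of each c_j are bounded by M.
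- In the **analytic class**, each c_j is a constant plus a function holomorphic and bounded by M on a fixed bounded complex neighbourhood of Q.

For a given class, put

$$E_r=\sup_c\ \inf_{Y}\ \inf_{\dim A\le r}\ \sup_{p\in Q}\operatorname{dist}(Y_p,A).$$

Here Y runs over the continuous rectifications of c, and A over the affine subspaces of C[0,1]. The positive constants C and α below depend only on the class, and may change from line to line.

**Theorem 3.** *Let n ≥ 2 and let r be large. In the Cᵏ class,*

$$\alpha\,(r\log r)^{-k/(n-1)}\le E_r\le C\,r^{-k/(n-1)} .$$

*In the analytic class,*

$$\exp(-Cr^{1/(n-1)})\le E_r\le\exp(-\alpha r^{1/(n-1)}) .$$

*Proof of the upper bounds.* Write p = (p₁,p′), and approximate in p′ only:

$$\tilde c_j(p)=\sum_l c_{jl}(p_1)\psi_l(p').$$

In the Cᵏ class, use a tensor-product spline quasi-interpolant of order k and mesh 1/m. This linear operator reproduces constants, is bounded in the supremum norm uniformly in m, and has error at most Cm⁻ᵏ [9]. It commutes with ∂₁². In the analytic class, truncate the Chebyshev expansion at degree m in each variable of p′. By Bernstein's estimate for the coefficients, this approximates both c_j and ∂₁²c_j within Ce^{−αm}.

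In both cases there are at most Cm^{n−1} continuous functions ψ_l, and their span contains the constants. Also |∂₁²c̃_j| ≤ C, and c̃ has gap at least 1/2 for large m.

Apply the construction of Theorem 2 in p₁ for each fixed p′, using one bound for the second derivatives and one value of d throughout. Formula (1) is affine in the height function. Hence p ↦ Y_p(s) belongs to S_d ⊗ span{ψ_l} for every s. This gives a continuous rectification of c̃ of affine dimension at most Cm^{n−1}.

Lemma 1(b) restores the true heights at a cost of Cm⁻ᵏ or Ce^{−αm}. Take m of order r^{1/(n−1)}. ∎

*Proof of the lower bounds.* **Step 1: a family of test peaks.** Use the grid {1/m,…,1} in each coordinate, and put ν = m^{n−1}. Given an array ξ of numbers in [−1,1] on the (n−1)-dimensional grid, we need a function Iξ taking the values δξ there. We require |Iξ| ≤ 1/n, and the bounds of the class with M/n in place of M.

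In the Cᵏ class, disjoint bumps achieve this with δ = αm⁻ᵏ. In the analytic class, tensor-product Lagrange interpolation achieves it with δ = e^{−Cm}. Indeed, on a bounded complex set, the i-th Lagrange polynomial in one variable has modulus at most

$$\frac{(Cm)^{m-1}}{(i-1)!\,(m-i)!}\le e^{C'm}.$$

Fix an integer L. A *test function* is a sum

$$f(p)=\sum_{i=1}^n (I\xi^i)(p\text{ with }p_i\text{ omitted}),$$

in which all entries of the arrays ξ¹,…,ξⁿ lie in {1/L, 2/L,…,1}. There are finitely many test functions, and each has |f| ≤ 1.

Define the heights as follows. Every minimum is −1. For each test function there is one *test peak*, of height 3 + f(p). Between consecutive test peaks there are J+1 peaks of height 1, where J = 210ʳ. These heights belong to the class, and their beats are bounded by 4.

Suppose that a continuous rectification lies within

$$\varepsilon=\delta/(10L)\le 1/10$$

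of an affine space of dimension at most r.

We shall use a standard consequence of volume comparison. Let a set in a normed space be bounded by 4 and lie within ε of an affine space of dimension b. Then, for 0 < η ≤ 1, it splits into at most (21/η)ᵇ pieces of diameter at most 2η + 2ε.

**Step 2: test peaks do not interfere.** Fix a time s, and let N(p) count the turning points of Y_p in (0,s).

If ‖Y_p − Y_{p′}‖ < 1/2, then Y_{p′} goes alternately up and down along the points s₀(p),…,s_{N(p)}(p). Hence N(p′) ≥ N(p) − 1. By symmetry, |N(p) − N(p′)| ≤ 1.

With η = 1/10, split the beats into at most J pieces of diameter at most 2/5. The closures of the corresponding parameter sets cover Q. By continuity, the diameter bound still holds on these closures. Since Q is connected, any two points are joined by a chain of at most J overlapping closures. So N varies by at most J over Q.

Now suppose that s is the time of test peak j for some parameter. For every p, the branch of Y_p containing s then has end indices within J+1 of j. It cannot end at another test peak. Therefore

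$$Y_p(s)\le c_j(p)\qquad\text{for all }p\in Q. \tag{2}$$

**Step 3: equality holds on many lines.** Let peak j have height 3+f. Let s\* be a median of its time s_j(p) over the mⁿ grid points, chosen among the values taken.

Choose two grid points x and y independently and uniformly. With probability at least 1/4, we have s_j(x) ≤ s\* ≤ s_j(y). Join x to y by changing one coordinate at a time. By Lemma 1(c), on this event the path meets the set {s_j = s\*}.

The i-th segment of the path lies on a uniformly distributed one of the ν grid lines parallel to axis i. Hence, for some i, at least ν/(4n) of these lines meet {s_j = s\*} within Q.

Put v(p) = Y_p(s\*) − 3. By (2), on each of these lines ℓ,

$$\max_{\ell\cap Q}(v-f)=0. \tag{3}$$

**Step 4: counting.** Write the affine approximation as γ₀ + Σa_i(p)γ_i, with the γ_i, i ≥ 1, linearly independent. The a_i are then bounded. All the functions p ↦ Y_p(s) lie within ε of span{1,a₁,…,a_r}.

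Split these functions into at most (21/ε)^{r+1} pieces of diameter at most 4ε. Choose one function from each piece and subtract 3, obtaining a fixed list of functions v′. By (3), every test function f satisfies

$$\Big|\max_{\ell\cap Q}(v'-f)\Big|\le4\varepsilon \tag{4}$$

for some v′ on the list, some axis i, and some set of at least ν/(4n) grid lines parallel to that axis.

Fix v′, the axis and the set of lines. Draw all entries of the arrays independently and uniformly, and condition on the arrays other than ξⁱ. On the line ℓ, the i-th summand of f is the constant δξⁱ_ℓ. Condition (4) confines it to an interval of length 8ε < δ/L. This has probability at most 1/L, independently for the different lines.

Every test function satisfies one of these events. The union bound therefore gives

$$1\le n\,2^{\nu}\,(21/\varepsilon)^{r+1}L^{-\nu/(4n)}. \tag{5}$$

In the Cᵏ class take L = 4^{4n}. Then (5) gives 2^ν ≤ n(Cmᵏ)^{r+1}. This is false when m is a sufficiently large constant times (r log r)^{1/(n−1)}.

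In the analytic class take L = 4^{4nm}. Then (5) gives 2^{mν} ≤ ne^{Cm(r+1)}. This is false when m is a sufficiently large constant times r^{1/(n−1)}.

For these choices E_r ≥ δ/(10L), which gives both lower bounds. ∎

For comparison, restricting to aligned rectifications gives the classical orders of Kolmogorov widths, r^{−k/n} and exp(−Θ(r^{1/n})). For the upper bounds, approximate the heights in all n variables and use piecewise linear beats. For the lower bounds, take test peaks realizing every pattern of values ±δ on the n-dimensional grid. A space of dimension r+1 < mⁿ misses one of these sign patterns, so the error is at least δ.

Thus a continuous stretching of time removes exactly one state variable from the exponent.

## Modes when Each Beat is Stretched Separately

Warps fitted beat by beat need not depend continuously on the state. This freedom changes the answer greatly. A gap between continuous and discontinuous selection is also known for neural network approximation [10].

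**Theorem 4.** *Consider the Cᵏ class with k > 2n, or the analytic class. For large r, every height map in the class has a rectification within exp(−e^{αr}) of an affine space of dimension r. Thus O(log log(1/ε)) modes give error ε, uniformly in q.*

*Proof.* By Cauchy's estimates it is enough to treat the Cᵏ class. Fix 1 < λ < k/(2n). Put m_l = 2^{e_l}, where e_{l+1} = ⌊λe_l⌋. The integer e₁ is a large constant, so that e_{l+1} ≥ (1+λ)e_l/2.

Fix L ≥ 2. For l = 1,…,L, partition Q into m_lⁿ equal cubes, with the partitions nested. Number the cubes of each level so that the children of a cube are consecutive and follow the order of their parents.

Let I_l(p) be the number of the level-l cube containing p. Let z_l(p) ∈ [0,1]ⁿ be the rescaled position of p in that cube. If i is the number of a cube of level L, let i_l be the number of its ancestor at level l.

Fix a height c = c_j, with sign σ = σ_j. On each level-l cube, let A_l be the Taylor polynomial of c of degree k−1 at a corner. Then |c − A_l| ≤ Cm_l⁻ᵏ. On the level-l cube numbered I, for l ≥ 2, we can write

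$$A_l-A_{l-1}=P_{l,I}(z_l),\qquad \sup_{[0,1]^n}|P_{l,I}|\le w_l:=Cm_{l-1}^{-k},$$

where P_{l,I} is a polynomial of degree less than k. Define a block at the times i = 1,…,m_Lⁿ by

$$B(p,i)=A_1(p)+\sum_{l=2}^L\Big[P_{l,i_l}\big(z_l(p)\big)-3\sigma w_l\big(i_l-I_l(p)\big)^2\Big],$$

and interpolate linearly between these times. We check the three properties used in Theorem 2.

First, at i = I_L(p) the sum telescopes, and B = A_L(p). When i moves one step towards I_L(p), each i_l either stays fixed or moves one step towards I_l(p). If it moves, the square drops by at least 1, while the polynomial term changes by at most 2w_l. So σ times the l-th bracket increases by at least w_l. The index i_L always moves. Hence σB increases strictly up to i = I_L(p) and decreases strictly afterwards.

Second, since m_l ≤ m_{l−1}^λ,

$$|B(p,i)-c(p)|\le Cm_1^{-k}+4\sum_{l\ge2}w_lm_l^{2n}\le C\sum_{l\ge1}m_l^{-(k-2n\lambda)}<\tfrac12 ,$$

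provided e₁ is large enough. This choice is independent of L and q.

Third, every function B(·,i), for every j, lies in one fixed space. That space is spanned by:

- the piecewise polynomials of degree less than k on the level-one cubes;
- the monomials of degree less than k in z_l, for 2 ≤ l ≤ L;
- the functions I_l and I_l², for 2 ≤ l ≤ L.

Its dimension is at most CL.

Join the blocks as in Theorem 2. We obtain beats in an affine space of dimension at most CL, whose heights are within Cm_L⁻ᵏ of the true ones. Lemma 1(b) restores the true heights at this cost. Since log m_L grows at least geometrically in L, taking L = ⌊r/C⌋ proves the theorem. ∎

The worst-case errors with r modes are collected below, with constant factors omitted.

| Rectification | Cᵏ class | Analytic class |
|---|---|---|
| Aligned | r^{−k/n} | exp(−Θ(r^{1/n})) |
| Continuous, n = 1 | 0 beyond a fixed r | 0 beyond a fixed r |
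| Continuous, n ≥ 2 | r^{−k/(n−1)}, up to a power of log r | exp(−Θ(r^{1/(n−1)})) |
| Unrestricted | at most exp(−e^{αr}), if k > 2n | at most exp(−e^{αr}) |

The upper bounds also control tables of singular values such as the one in [1]. Suppose that N beats, sampled at S times, lie within ε of an affine space of dimension r. Their matrix then differs from one of rank at most r+1 by at most ε in each entry. So every singular value after the first r+1 is at most ε√(NS).

## Discussion and Conclusion

For a planar oscillator near its cycle, the two findings of [1] can be made exact. One rule for stretching time removes every modulation of the rate, makes all TSCs equal to one, and places the beats in an affine plane. This lowers the exact dimension from q to the optimal value 2. With more state variables, a continuous rule removes exactly one of them from the rate of approximation, and an unrestricted rule gives doubly exponential accuracy.

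These are theorems about a model, and no ECG data were analysed. They assume a fixed number of turning points and a positive gap, so a real recording would first need filtering. If the measured heights are within δ of the model, Lemma 1(b) increases the distance to the affine space by at most δ.

The results also call for care in interpretation. All dependence on the external rate passes into the warp, but our warps carry a part that depends on the state as well. Perfect coherence and low rank therefore do not by themselves show that a warp is the physiological input. This agrees with the non-uniqueness found in [4].

The lower bounds in Theorem 3 use beats whose number of turning points grows with r, as they must, since q modes always suffice. We have not determined whether the logarithm in the Cᵏ bound is needed, or whether the rate in Theorem 4 is optimal.
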